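# Blowing down five-dimensional K-contact manifolds of rank 2, one lens space at a time

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nozawa proved that every closed five-dimensional K-contact manifold of rank 2 is obtained from a lens space bundle over a surface by contact blow-ups followed by at most two contact blow-downs. We give a short, self-contained proof of his theorem in its full form. Each step takes place near a single closed orbit or lens space, and the only arithmetic needed is the Chinese remainder theorem.

## 1. The theorem

Let $(M,\alpha)$ be a closed connected K-contact 5-manifold of rank 2. This means that a 2-torus $G$ acts effectively on $M$ preserving $\alpha$, and that the Reeb field is an element $R\in\mathfrak g$ generating a dense subgroup of $G$. Fix $X\in\mathfrak g\setminus\mathbb RR$ and put $\Phi=\alpha(X)$. Let $B_{\min}$ and $B_{\max}$ be the sets where $\Phi$ takes its minimum $a$ and its maximum $b$. We shall see that each is a connected manifold of dimension 1 or 3. We call $(\dim B_{\min},\dim B_{\max})$ the *type* of $M$.

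We use the definitions of [10, Definitions 5.1, 5.2 and 6.3]. Let $N\subset M$ be a closed Reeb orbit, or a $G$-invariant contact submanifold that is a lens space ($S^3$ is allowed). Suppose that a 3-torus $T\supset G$ acts near $N$ preserving $\alpha$. Suppose also that a circle in $T$, with generator $n$, acts freely on $\{\alpha(n)=0\}$, and that this set bounds an open tubular neighbourhood $U$ of $N$. Removing $U$ and collapsing the circle orbits in $\partial U$ is a contact cut [7]. It is called a *contact blow-up along $N$*, and its inverse is a *contact blow-down*.

A *lens space bundle* is a K-contact manifold of rank 2 that fibres over a closed surface, with fibres that are lens spaces and K-contact submanifolds of rank 2.

**Theorem** (Nozawa [10, Theorem 1.3]).

1. *If $M$ has type $(3,3)$, it is obtained from a lens space bundle over a closed surface by finitely many contact blow-ups.*
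2. *If $M$ has type $(1,3)$ or $(3,1)$, it is obtained from a lens space bundle over $S^2$ by finitely many contact blow-ups followed by one contact blow-down.*
3. *If $M$ has type $(1,1)$, it is obtained from a lens space bundle over $S^2$ by finitely many contact blow-ups followed by two contact blow-downs.*

### Previous work

The theorem is a contact analogue of results of Ahara–Hattori, Audin and Karshon on Hamiltonian circle actions in dimension four; see [5]. Related classifications exist for tall complexity one spaces [6] and for symplectic 4-orbifolds with isolated cyclic singularities [4].

To my knowledge, Nozawa's is the only previous proof. It has four main parts:

- It extends a 3-torus action along each entire chain of gradient manifolds from $B_{\min}$ to $B_{\max}$, using relative normal form theorems [10, §8].
- It writes $M$ as a fibre sum of a lens space bundle with germs of chains [10, §6.2].
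- It embeds each germ in a closed contact toric manifold, and uses the existence and classification theorems of Boyer–Galicki [3] and Lerman [8].
- It shortens the chains using Dirichlet's theorem on primes in arithmetic progressions [10, §6.3].

### What is new

The proof below needs none of these four parts. It is organized around the circle $K\subset G$ that fixes $B_{\min}$, and the condition

$$\text{every finite stabilizer of the }G\text{-action meets }K\text{ trivially.}\tag{$*$}$$

One blow-down for each lens space with nontrivial finite stabilizer achieves $(*)$. Once $(*)$ holds, the lowest non-extremal closed orbit can always be removed by a blow-down, and $(*)$ persists. Since $(*)$ refers only to $G$, we never have to compare the local 3-torus actions near different lens spaces.

The proof also puts the blow-ups in a definite order. Let $s$ be the number of closed Reeb orbits outside $B_{\min}\cup B_{\max}$. Let $e$ be the number of components of the set $F$ of points with finite nontrivial stabilizer.

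**Addendum.** *In case 1 it suffices to make at most $e$ blow-ups along lens spaces, then $s$ blow-ups along closed orbits in the minimum set, then $e$ blow-ups along lens spaces.*

I take three ideas from [10]: blowing up isolated extrema first, using gradient lens spaces, and using one blow-down to prepare for another. Besides Lerman's cut and textbook facts (slices, tubular neighbourhoods, the Morse–Bott lemma, Ehresmann's theorem), we quote only the following.

**Atiyah's lemma** [1, Lemma 2.1]. *A Morse–Bott function on a closed connected manifold, with no critical manifold of index or coindex 1, has connected level sets.*

### Conventions

Every manifold we construct has an effective action of the same $G$, and an invariant contact form with the same Reeb field $R$. The closed ones are therefore K-contact of rank 2. *Isomorphisms* are $G$-equivariant diffeomorphisms preserving the contact forms.

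For a primitive vector $n$ in the integral lattice of a torus, $S_n$ denotes the circle $\exp(\mathbb Rn)$. We have $S_n\cap S_{n'}=1$ exactly when $n,n'$ are part of a lattice basis.

Invariance of $\alpha$ gives
$$d\Phi=d\alpha(\,\cdot\,,X).\tag{1}$$
So $p$ is critical for $\Phi$ exactly when $X_p=\Phi(p)R_p$. In that case $Gp$ is a closed Reeb orbit, and the stabilizer of $p$ has Lie algebra $\mathbb R(X-\Phi(p)R)$. All other points have finite stabilizer.

## 2. Toric models

We recall a standard construction (compare [7, 8]). Let $T\supset G$ be a 3-torus with lattice $\Lambda\subset\mathfrak t$. Regard $\mathfrak t$ as the space of affine functions on the plane
$$A=\{\xi\in\mathfrak t^*:\xi(R)=1\}.$$
Then $R$ is the constant $1$. Writing $x$ for the function $X$, we see that $\mathfrak g$ consists of the affine functions of $x$.

Let $P\subset A$ be a closed convex polygon, possibly unbounded, with at least one vertex. Call $P$ *good* if each side is given by an inequality $n\ge0$ with $n\in\Lambda$ primitive (its *normal*), and $S_n\cap S_{n'}=1$ for adjacent sides. Let $M_P$ be $P\times T$ with the $S_n$-orbits collapsed over each side $n=0$. Give it the tautological form $\alpha_P$, which at $(\xi,t)$ equals $\xi$ on the $T$ directions and $0$ on the $P$ directions.

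At a vertex, extend the two normals to a basis $n,n',n''$ of $\Lambda$, with corresponding angles $\theta,\theta',\theta''\in\mathbb R/\mathbb Z$. Smooth coordinates there are
$$z=\sqrt n\,e^{2\pi i\theta},\qquad z'=\sqrt{n'}\,e^{2\pi i\theta'},\qquad\theta''.$$
Write $n''=r_0+rn+r'n'$, where necessarily $r_0\neq0$. Then
$$\alpha_P=r_0\,d\theta''+|z|^2(d\theta+r\,d\theta'')+|z'|^2(d\theta'+r'd\theta''),$$
which is a smooth $T$-invariant contact form. The following facts can be read off from this description.

**(T1)** For $v\in\mathfrak t$, the function $\alpha_P(v)$ is the affine function $v$. In particular the Reeb field is $R$, and $\Phi=x$.

**(T2)** The stabilizer in $G$ is trivial over the interior of $P$. Over an open side with normal $n$ it is $G\cap S_n$, which is finite exactly when $n\notin\mathfrak g$.

**(T3)** The part of $M_P$ over a bounded side $n=0$ is a contact submanifold and a lens space. Indeed, it is an interval times the 2-torus $T/S_n$, with a circle collapsed at each end. The two circles differ, because the adjacent normals vanish at different points of the side.

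**(T4)** Suppose that $P'$ and $P=P'\cap\{n\ge0\}$ are good, and that the new side $n=0$ avoids the vertices of $P'$. Then $S_n$ acts freely on $\{n=0\}\subset M_{P'}$, and $M_P$ is the contact cut. If the piece cut off is a triangle at a vertex, its preimage is $S^1$ times a solid ellipsoid in $\mathbb C^2$. The cut is then a blow-up along the orbit over that vertex.

## 3. Neighbourhoods of orbits and lens spaces

The first lemma is the usual Moser–Weinstein argument. The *symplectic normal bundle* of a contact submanifold $N$ is the $d\alpha$-orthogonal complement of $TN\cap\ker\alpha$ in $\ker\alpha$.

**Lemma 1.** *For $i=0,1$, let $N_i\subset(M_i,\alpha_i)$ be compact invariant contact submanifolds without boundary, of dimension 1 or 3. Suppose that their symplectic normal bundles are $G$-equivariantly isomorphic, over a diffeomorphism $N_0\to N_1$ preserving the contact orientations. Then there is an isomorphism of neighbourhoods taking $N_0$ to $N_1$.*

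*Proof.* Using invariant tubular neighbourhoods, we may assume that $\alpha_0$ and $\alpha_1$ are defined near the same $N$. We may also assume that they have the same symplectic normal bundle $\nu$, and that $d\alpha_0=d\alpha_1$ on $\nu$.

Put $\alpha_t=(1-t)\alpha_0+t\alpha_1$. Then $\alpha_t(R)=1$ and $\iota_Rd\alpha_t=0$. Along $N$, the bundles $\nu$ and $TN/\mathbb RR$ are $d\alpha_t$-orthogonal. The second has rank 0 or 2, and in the latter case $d\alpha_0$ and $d\alpha_1$ have the same sign on it. Hence every $\alpha_t$ is contact near $N$.

Since $\alpha_0-\alpha_1$ vanishes on $R$, there is a unique vector field $Z_t$ with
$$\alpha_t(Z_t)=0,\qquad \iota_{Z_t}d\alpha_t=\alpha_0-\alpha_1.$$
It is invariant. It is tangent to $N$, because $\alpha_0-\alpha_1$ vanishes on $\nu$. So its flow $\psi_t$ exists near $N$ for $0\le t\le1$ and preserves $N$. Cartan's formula gives $\frac d{dt}\psi_t^*\alpha_t=0$. ∎

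**Lemma 2.** *Near a closed Reeb orbit, $M$ is isomorphic to a neighbourhood of the orbit over the vertex in $M_W$, for some good wedge $W=\{n\ge0,\ n'\ge0\}$.*

*Proof.* Let $H$ be the stabilizer of a point $p$ of the orbit. Diagonalize its symplectic representation on $\ker\alpha_p\cong\mathbb C^2$, obtaining $\rho:H\to U(1)^2$. This map is injective, since $H$ fixes $R_p$ and $G$ acts effectively. Hence
$$T=(G\times U(1)^2)/\{(h,\rho(h)^{-1}):h\in H\}$$
is a 3-torus containing both $G$ and $U(1)^2$, and these meet in $H$.

Let $n,n'$ generate the two factors of $U(1)^2$. Their span does not contain $R$, because $R\notin\mathfrak h$. So they define a good wedge. The orbit over its vertex has symplectic normal bundle $T\times_{U(1)^2}\mathbb C^2=G\times_H\mathbb C^2$. Apply Lemma 1. ∎

In this chart, (T1) gives
$$\Phi=c+\lambda|z|^2+\lambda'|z'|^2,\qquad(\lambda,\lambda')\ne(0,0).\tag{2}$$
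So $\Phi$ is Morse–Bott with even indices and coindices, and its levels are connected by Atiyah's lemma. If $\lambda\lambda'<0$, we call the orbit a *saddle*. There are finitely many saddles.

Any other critical component is a contact submanifold of dimension 1 or 3 consisting of local extrema. It is open and closed in its level $\Phi^{-1}(c)$, so it is the whole level. If it consists of local minima, then $\{\Phi<c\}$ is open and closed in $M$, hence empty. The same argument applies to maxima. Thus the critical components are $B_{\min}$, $B_{\max}$ and the saddles.

### Edges

For the rest of this section and in §4, assume that $M$ has type $(3,3)$. By a partition of unity, choose an invariant vector field $V$ with $d\Phi(V)>0$ off the critical set and with the following local forms.

- Near $B_{\min}$, it is the Euler field of an invariant tubular neighbourhood modelled on the symplectic normal bundle. Near $B_{\max}$, it is minus such a field.
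- Near a saddle, with $\lambda<0<\lambda'$ in (2), its flow is $(e^{-t}z,e^tz',\theta'')$.

The flow of $V$ and the action of $G$ give an action of $G\times\mathbb R$. The orbit of a noncritical point is an *open edge*, and its closure is an *edge*.

Each limit set of a trajectory is connected and critical, so it lies in a single critical component. The local forms of $V$ now describe an edge near each of its ends. It is either an axis $\{z=0\}$ or $\{z'=0\}$ at a saddle, or the normal disc bundle over one orbit in $B_{\min}$ or $B_{\max}$. So an edge is a closed 3-manifold, consisting of its open edge and two closed Reeb orbits. It is contact at its ends by this description, and elsewhere because $d\alpha(V,X)>0$ by (1). The edges cover $M$, and every saddle is the upper end of an edge.

**Lemma 3.** *Let $L$ be an edge with ends at levels $c<c'$. Near $L$, the manifold $M$ is isomorphic to a neighbourhood of the lens space $\{n=0\}$ in $M_P$, for a good polygon $P=\{m,n,m'\ge0\}$ with $n\notin\mathfrak g$ and*
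$$m=\kappa\,(x-c+\sigma n),\qquad m'=\kappa'(c'-x+\sigma'n),\qquad\kappa,\kappa'>0,\quad\sigma,\sigma'\ge0.\tag{3}$$
*Moreover, $\sigma=0$ exactly when $c=a$, and $\sigma'=0$ exactly when $c'=b$.*

*Proof.* Make the symplectic normal bundle $\nu$ of $L$ an equivariant Hermitian line bundle. Let $Y$ be its unit circle bundle, on which $G\times U(1)$ acts. All points of the open edge have the same finite stabilizer $H$. It acts on $\nu$ by a character $\chi$, which is injective because $G$ acts effectively. So the 3-torus
$$T=(G\times U(1))/\{(h,\chi(h)^{-1}):h\in H\}$$
contains $G$ and acts on $Y$, freely over the open edge. Let $n\in\Lambda$ be the generator of $U(1)$. Then $\mathfrak t=\mathfrak g\oplus\mathbb Rn$.

The quotient $Y/T=L/G$ is an interval. Over each end lies a single 2-dimensional orbit. Its stabilizer is 1-dimensional and acts freely on the punctured 2-dimensional slice, so it is a circle acting by the standard rotation. Call these circles $S_m$ (lower end) and $S_{m'}$ (upper end). Both meet $S_n$ trivially, since $S_n$ acts freely on $Y$.

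It follows that $Y$ is the union of the tubes $T\times_{S_m}D^2$ and $T\times_{S_{m'}}D^2$, glued along a free orbit. The gluing map is a translation of $T$, which extends over either tube. Hence the two circles determine $Y$ as a $T$-manifold (this argument goes back to Mostert [9]). They therefore also determine $\nu=Y\times_{S_n}\mathbb C$.

Write $m=w+tn$ with $0\ne w\in\mathfrak g$. The torus $T$ acts on $L=Y/S_n$, and both $m$ and $n$ vanish on the lower end. So $w$ vanishes there too, and is a multiple of $X-cR=x-c$. The same argument applies to $m'$. After choosing the signs of $m$ and $m'$ we obtain (3), for the moment with arbitrary real $\sigma,\sigma'$.

In the coordinates $(x,n)$ on $A$,
$$P=\{n\ge0,\ \ c-\sigma n\le x\le c'+\sigma'n\}.$$
The construction of $M_P$ is local over $P$, so it makes sense near the side $n=0$. The unit normal bundle of the lens space $L_P$ over this side has the same two stabilizers $S_m$ and $S_{m'}$. So the symplectic normal bundles of $L_P$ and $L$ are equivariantly isomorphic, over a diffeomorphism taking lower end to lower end. This diffeomorphism preserves the contact orientations, because $(\alpha\wedge d\alpha)(R,v,X)=d\Phi(v)$ on both sides. Lemma 1 gives the required isomorphism.

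If $\sigma<0$, the lower end would be an isolated orbit of local minima, which is impossible in type $(3,3)$. If $\sigma=0$, it consists of local minima, so $c=a$. If $\sigma>0$, it does not, so $c>a$. The upper end is treated in the same way. In particular $P$ has only two vertices, and it is good. ∎

Call an edge *singular* if its open edge has nontrivial stabilizer. By Lemma 3 and (T2), near any edge the set $F$ is the preimage of some of the three open sides. Hence the singular open edges are exactly the components of $F$, and by compactness there are finitely many. In particular they do not depend on $V$, so we may choose $V$ afresh after each blow-down.

## 4. Blowing down one edge

**Lemma 4.** *Let $L$ and $P=\{m,n,m'\ge0\}$ be as in Lemma 3.*

*(a) Let $u\in\Lambda$ be primitive and a linear combination of $m,n,m'$ with strictly positive coefficients. Suppose that $S_u\cap S_m=S_u\cap S_{m'}=1$. Then $M$ is a blow-up of a manifold $M'$ along a lens space. This lens space replaces $L$ and has finite generic stabilizer $G\cap S_u$. The number of saddles is unchanged.*

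*(b) Suppose that $L$ joins $B_{\min}$ to a saddle and that $S_m\cap S_{m'}=1$. Then $M$ is a blow-up of a manifold $M'$ along a closed orbit in its minimum set. This orbit replaces $L$, and $M'$ has one saddle fewer.*

*In both cases $M'$ has type $(3,3)$, and $a$, $b$ and the homeomorphism type of $B_{\min}/G$ are unchanged. Apart from the replacement of $L$, the singular edges of $M$ and $M'$ correspond bijectively and have the same stabilizers.*

*Proof.* Put $P'=\{m,u,m'\ge0\}$ in case (a), and $P'=\{m,m'\ge0\}$ in case (b). Then $P=P'\cap\{n\ge0\}$. Let $Q=P'\cap\{n\le0\}$. By (3), $Q$ lies in the strip $c\le x\le c'$. Case (a) looks like this:

```
   m=0 \          P          / m'=0
        \___________________/      n=0
         \        Q        /
          \_______________/        u=0
```

In case (b) we have $\sigma=0<\sigma'$, so $Q$ is a triangle whose new vertex has $x=a$.

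In case (a), $u\notin\mathfrak g$ by (3), and $u>0$ on the side $n=0$ of $P$. Prolong the side $m=0$ into $\{n<0\}$. Along it $n$ decreases and $m'$ does not increase, so $u$ reaches $0$. At that point $m'>0$, since $u=m=0$ and $n<0$. The side $m'=0$ behaves in the same way. So $Q$ is a quadrilateral, as drawn. In both cases $P'$ is good.

Take $\varepsilon>0$ so small that the chart of Lemma 3 contains the compact set over $P\cap\{n\le\varepsilon\}$. Replace the part of $M$ over $P\cap\{n<\varepsilon\}$ by the part of $M_{P'}$ over $P'\cap\{n<\varepsilon\}$. The two models are identical over $\{n>0\}$, so this gives a closed connected contact manifold $M'$. By (T4), $M$ is the cut of $M'$ by $S_n$. In case (b), (T4) also shows that this cut is a blow-up.

In case (a) we must check that the preimage of $Q$ is a closed tubular neighbourhood of the lens space $L'=\{u=0\}$. On this preimage consider the function $g=u/(u-n)$. It has a Morse–Bott minimum $0$ along $L'$, since $u=|z|^2$ in the charts, and it equals $1$ on the boundary $\{n=0\}$. The quadrilateral $Q$ is a union of segments from its side $u=0$ to its side $n=0$, two of which are its lateral sides. Both $u$ and $n$ increase along these segments, so
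$$dg=\frac{u\,dn-n\,du}{(u-n)^2}$$
is positive along them. Thus $g$ has no critical point off $L'$. The Morse–Bott lemma and the gradient flow of $g$ then identify $\{g\le1\}$ with a normal disc bundle of $L'$.

Since $Q$ lies in the strip $c\le x\le c'$, the values $a,b$ and the type are unchanged. In case (a), the new vertex on $m=0$ has $x=a$ if $\sigma=0$, and $c<x<c'$ otherwise. So it is a saddle exactly when the old vertex was. The same holds on $m'=0$. The statement about singular edges follows from (T2), because the lateral sides are only prolonged.

Finally, $B_{\min}/G$ is affected only if $\sigma=0$. Then the parts removed from it and inserted into it are both discs. Each is a half-open interval times the circle $T/G$, with the end circle collapsed to a point. ∎

## 5. Choosing a circle

**Lemma 5.** *Let $H,H'$ be finite cyclic subgroups of a 2-torus. Every nonempty open cone in its Lie algebra contains a primitive lattice vector $u$ with $S_u\cap H=S_u\cap H'=1$.*

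*Proof.* Identify the lattice with $\mathbb Z^2$ and put $d=|H||H'|$. For a prime $p$, the subgroups of order $p$ in the torus correspond to the $p+1\ge3$ lines in $\mathbb F_p^2$. The one contained in $S_u$ corresponds to the line spanned by $u$ modulo $p$. The groups $H$ and $H'$ each contain at most one.

For each $p\mid d$, choose a line belonging to neither $H$ nor $H'$. By the Chinese remainder theorem, some class in $(\mathbb Z/d)^2$ spans the chosen line modulo each such $p$. The cone contains arbitrarily large discs, so it contains a nonzero vector in this class. Divide that vector by the greatest common divisor of its coordinates. This divisor is prime to $d$, so neither the ray nor the lines change. ∎

## 6. Proof of the theorem

### Type $(3,3)$

The vector $X-aR$ spans the Lie algebra of the stabilizer of each point of $B_{\min}$. So it has a primitive positive multiple $k$. Put $K=S_k\subset G$. The blow-downs of Lemma 4 do not change $a$, so they do not change $K$.

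**Step 1: achieve $(*)$.** Let $L$ be a singular edge, with model $\{m,n,m'\ge0\}$. Choose a homomorphism $\varphi:\Lambda\to\mathbb Z$ with
$$\varphi(m)=1,\qquad\varphi(n)<0,\qquad\varphi(m')\ne0,\qquad\varphi(k)\ne0.$$
This is possible: the first condition defines an affine lattice plane, the second selects a half-plane in it, and the last two exclude at most two lines.

The kernel of the corresponding character of $T$ is a 2-torus $G'$. It meets $S_m$ trivially, and it meets $S_{m'}$ and $K$ in finite cyclic groups. Its Lie algebra meets the open cone of positive combinations of $m,n,m'$, because $\varphi$ takes both signs on that cone. Lemma 5, applied to $G'$, gives a primitive $u$ in this cone with
$$S_u\cap S_m=S_u\cap S_{m'}=S_u\cap K=1.$$
Apply Lemma 4(a). The new stabilizer $G\cap S_u$ meets $K$ trivially. After doing this for each of the $e$ original singular edges, we have $(*)$.

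**Step 2: remove the saddles.** Take a saddle at the lowest level. The edge arriving at it must start in $B_{\min}$. In its model, therefore, $m=k$ and $m'\notin\mathfrak g$. By (T2), $G\cap S_{m'}$ is a finite stabilizer occurring in the manifold. So $(*)$ gives
$$S_m\cap S_{m'}=K\cap(G\cap S_{m'})=1.$$
Lemma 4(b) removes the saddle. It creates no new finite stabilizer, so $(*)$ persists. After $s$ such steps there are no saddles.

**Step 3: remove the singular edges.** At most $e$ singular edges remain, and each joins $B_{\min}$ to $B_{\max}$. In the model of such an edge, $m$ and $m'$ lie in $\mathfrak g$ and span it.

Choose a primitive $w\in\Lambda$ with $T=G\times S_w$. Changing its sign if necessary, we may assume that its $n$-coefficient in the basis $m,n,m'$ is positive. For a large integer $j$, the vector $u=w+j(m+m')$ is a positive combination of $m,n,m'$. It is congruent to $w$ modulo the lattice of $G$, so it is primitive and $G\cap S_u=1$. Lemma 4(a) therefore applies, and it replaces the edge by a lens space with trivial generic stabilizer.

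Doing this for each singular edge, we reach a manifold $E$ of type $(3,3)$ on which $G$ acts freely off $B_{\min}\cup B_{\max}$.

**Step 4: $E$ is a lens space bundle.** Fix $c\in(a,b)$. Then $\Sigma=\Phi^{-1}(c)/G$ is a closed surface. Flowing along $V$ to the level $c$ defines a submersion
$$\pi:E\setminus(B_{\min}\cup B_{\max})\to\Sigma$$
whose fibres are the open edges.

Near $B=B_{\min}$ or $B_{\max}$, the map $\pi$ is constant on punctured normal discs. So it is the projection onto $B$ followed by a submersion $B\to\Sigma$. Hence $\pi$ extends to a submersion $E\to\Sigma$, which is a fibre bundle by Ehresmann's theorem.

Its fibres are the edges. They are lens spaces by Lemma 3 and (T3). They are invariant contact submanifolds on which $G$ acts effectively, so they are K-contact of rank 2.

Reading Steps 3, 2 and 1 backwards proves case 1 and the Addendum. Moreover, each orbit in the minimum set of $E$ is the lower end of exactly one edge. Together with Lemma 4, this shows that
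$$\Sigma\text{ is homeomorphic to }B_{\min}/G\text{ for the original manifold }M.\tag{4}$$

### The other types

Replacing $X$ by $-X$ if necessary, assume that $B_{\min}$ is a single orbit. Take its wedge $\{n,n'\ge0\}$ from Lemma 2. Then $x-a=\lambda n+\lambda'n'$ with $\lambda,\lambda'>0$. So $x$ is nonconstant on both sides of the wedge, and $n,n'\notin\mathfrak g$.

For small $\varepsilon>0$, apply Lemma 5 to the finite cyclic subgroups $G\cap S_n$ and $G\cap S_{n'}$ of $G$, and to the open cone
$$\{t(x-c):t>0,\ a<c<a+\varepsilon\}\subset\mathfrak g.$$
We get a primitive $u=t(x-c)$ with $S_u\cap S_n=S_u\cap S_{n'}=1$. By (T4), cutting off the small triangle $\{u<0\}$ is a blow-up along $B_{\min}$.

The new minimum set is the lens space over the side $x=c$. Its quotient by $G$ is an interval times the circle $T/G$, with both end circles collapsed to points. This is a 2-sphere.

If $B_{\max}$ is also a single orbit, blow it up in the same way. We obtain a manifold $\widetilde M$ of type $(3,3)$, after one blow-up in case 2 and two in case 3. By case 1 and (4), $\widetilde M$ is obtained by blow-ups from a lens space bundle over $S^2$. Undoing the one or two initial blow-ups recovers $M$. This proves cases 2 and 3. ∎

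## References

The textbook facts about compact group actions used above can be found in [2].

1. M. F. Atiyah, *Convexity and commuting Hamiltonians*, Bull. London Math. Soc. 14 (1982), 1–15.
2. G. E. Bredon, *Introduction to Compact Transformation Groups*, Academic Press, 1972.
3. C. P. Boyer and K. Galicki, *A note on toric contact geometry*, J. Geom. Phys. 35 (2000), 288–298.
4. L. Godinho, G. T. Mwakyoma-Oliveira and D. Sepe, *Classification of Hamiltonian $S^1$-actions on compact symplectic orbifolds with isolated cyclic singular points in dimension four*, arXiv:2401.15466.
5. Y. Karshon, *Periodic Hamiltonian flows on four dimensional manifolds*, Mem. Amer. Math. Soc. 141 (1999), no. 672.
6. Y. Karshon and S. Tolman, *Complete invariants for Hamiltonian torus actions with two dimensional quotients*, J. Symplectic Geom. 2 (2003), 25–82.
7. E. Lerman, *Contact cuts*, Israel J. Math. 124 (2001), 77–92.
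8. E. Lerman, *Contact toric manifolds*, J. Symplectic Geom. 1 (2003), 785–828.
9. P. S. Mostert, *On a compact Lie group acting on a manifold*, Ann. of Math. 65 (1957), 447–455.
10. H. Nozawa, *Five dimensional K-contact manifolds of rank 2*, arXiv:0907.0208.
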